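\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\title[The Berry--Esseen constant of free convolution]{The Berry--Esseen constant of free convolution, application to infinitely divisible distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{rmq}[Th]{Remark}
\newtheorem{lemA}{Lemma}
\renewcommand{\thelemA}{\Alph{lemA}}
\newenvironment{pr}{\noindent{\bf Proof. }}{\ \ \ $\square$\medskip}

\begin{document}
\maketitle
{\def\thefootnote{}\footnotetext{{\it MSC 2020:} primary 46L54, 60F05; secondary 60E07, 60E15.}
\footnotetext{{\it Key words:} $R$-transform, Berry--Esseen inequality, best constant, free infinitely divisible distributions.}}

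\begin{abstract}
We prove that the Kolmogorov distance between the semicircle law and a free convolution of centered probability measures of total variance one is at most the sum of their third absolute moments. The constant $1$ in this inequality is the best possible, even for identically distributed summands and even when the bound is small. We deduce a sharp semicircular approximation for free infinitely divisible distributions.
\end{abstract}

\section*{Introduction}
The Berry--Esseen inequality bounds the distance between a normalized sum of independent variables and the Gaussian law by $CL$, where $L$ is the sum of the third absolute moments. The best value of $C$ is a long-standing problem. It is at least $0.4097$ (\cite{esseen}) and at most $0.5583$, or $0.4690$ for identical distributions (\cite{shev}); see \cite{HC} for recent progress. For the free convolution $\boxplus$, the Gaussian law is replaced by the semicircle law, and the logarithm of the Fourier transform by the $R$-transform. The rate $n^{-1/2}$ for identical distributions is due to Kargin (\cite{kargin}) in the bounded case and to Chistyakov and G\"otze (\cite{CG1}, \cite{CG2}) in general. For non identical distributions, \cite{CG1} gives a bound of order $\sqrt L$, and Neufeld (\cite{neufeld}) gives a linear bound with the moments replaced by the cubes of the radii of the supports. The bound $CL$, with an absolute constant $C$, was recently established by Maejima and Sakuma (\cite{MS}). To our knowledge, the best constant has not been determined. In this paper, we prove that it is equal to $1$.

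Our estimates are in the spirit of the principle of Benaych-Georges (\cite{BG}): moments control the Taylor expansion of the $R$-transform, with no assumption on the support, because one can expand the Cauchy transform and then invert it. In \cite{BG} this is done at the origin. We work at the point $G_\mu(u)$, for $u$ in the spectrum of the sum, and with remainders bounded by the third absolute moment with explicit constants. There the inversion is supplied by the subordination functions. They lead to a formula for the distribution function of a free convolution as a sum of nonnegative Taylor remainders, one for each summand.

To lose nothing in the constant, we apply these expansions to a maximizing counterexample and use its first order conditions. The study of extremal configurations is a known approach in the classical problem (see for instance \cite{BK}). The examples which show that $1$ cannot be improved come from the threshold at which a perturbation of small rank detaches an eigenvalue from the semicircle (\cite{peche}).

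The first section presents the expansions and states the main result (theorem \ref{main}). The second one proves the inequality. The third one treats $\boxplus$-infinitely divisible distributions and proves optimality. A differentiation formula and some elementary inequalities are proved in the appendix.

\section{Expansions of the $R$-transform at a point of the spectrum}
The {\it Cauchy transform} of a probability measure $\mu$ on $\R$ is $G_\mu(z)=\int\frac{\ud\mu(x)}{z-x}$, for $z$ in the upper half-plane $\C^+$. Its {\it $R$-transform} is defined by $R_\mu(G_\mu(z))=z-1/G_\mu(z)$ for large $z$ in a cone. It is additive for $\boxplus$, and $\boxplus$ is weakly continuous (\cite{BV}). We denote by $\gamma_v$ the centered semicircle law of variance $v$, so that $R_{\gamma_v}(w)=vw$, and we put $\gamma=\gamma_1$ and
$$\Delta(\mu)=\sup_{u\in\R}\big|\mu((-\infty,u])-\gamma((-\infty,u])\big|.$$
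Note that $\Delta$ is lower semicontinuous for weak convergence. For centered probability measures $\mu_1,\ldots,\mu_n$, we write
$$\sigma_j^2=\int x^2\,\ud\mu_j(x),\qquad \beta_j=\int|x|^3\,\ud\mu_j(x),\qquad L=\sum_j\beta_j.$$

\begin{Th}\label{main}
(a) If $\mu_1,\ldots,\mu_n$ are centered and $\sum_j\sigma_j^2=1$, then
$$\Delta(\mu_1\boxplus\cdots\boxplus\mu_n)\le L.$$
(b) For all $C<1$ and $\varepsilon>0$, there exist $n$ and $\mu_1=\cdots=\mu_n$ as in (a) such that $L<\varepsilon$ and $\Delta(\mu_1\boxplus\cdots\boxplus\mu_n)>CL$.
\end{Th}

\begin{rmq}
The measures in (b) depend on $n$. For normalized sums with a fixed distribution of third moment $m_3$, the first term of the expansion of \cite{CG2} has size only $|m_3|/(3\pi\sqrt n)$.
\end{rmq}

Let us call a {\it system} a family $(\mu_1,\ldots,\mu_n,v)$, where the $\mu_j$ are centered with $\beta_j<\infty$, $v>0$ and $v+\sum_j\sigma_j^2=1$. Put $\mu=\mu_1\boxplus\cdots\boxplus\mu_n\boxplus\gamma_v$. The semicircular part is not counted in $L$. Write $w=G_\mu(z)$ and $F=1/w$. By the subordination theorem (\cite{biane98}, \cite{BB}), there are analytic maps $\omega_j:\C^+\to\C^+$, with $\Im\omega_j(z)\ge\Im z$ and $\omega_j(iy)\sim iy$ at infinity, such that
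\begin{equation}\label{sub}
G_{\mu_j}(\omega_j)=w,\qquad z=F+\sum_j(\omega_j-F)+vw .
\end{equation}
Thus $\omega_j-F$ is the analytic continuation of $R_{\mu_j}(w)$. Moreover,
\begin{equation}\label{log}
\int\log(z-x)\,\ud\mu(x)=\log F+\sum_j\Big(\int\log(\omega_j-x)\,\ud\mu_j(x)-\log F\Big)+\frac{vw^2}2,
\end{equation}
because both sides have derivative $w$ and are $\log z+o(1)$ along $i\R_+$.

By lemma \ref{var} of the appendix, $\mu$ has a continuous density. We fix a point $u\in\R$ where it is positive. Then (\ref{sub}) and (\ref{log}) hold at $z=u$, with $\omega_j\in\C^+$. We write, at this point,
$$w=a-ih\quad(h>0),\qquad r=|w|,\qquad \omega_j=\alpha_j+i\eta_j .$$

When a single summand is considered, we drop the index $j$. Let $X$ have law $\mu_j$ and put $W=1/(\omega-X)$. Then $\E W=w$ and $\E|W|^2=h/\eta\ge r^2$. We define
$$s=1-\eta r^2/h\in[0,1),\qquad m=\omega-(1-s)F,\qquad Y=X-m .$$
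Since $\Im F=h/r^2$, the number $m$ is real. We write $(1-s)F=-A+i\eta$ and $f=|-A+i\eta|=(1-s)/r$. For $y\in\R$, we put
$$D(y)=(A+y)^2+\eta^2,\qquad M(y)=-\frac{y^2(2A+y)}{D(y)},$$
and we let $\theta(y)\in(0,\pi)$ be the angle with cotangent $(A+y)/\eta$. Note that $D(Y)=|W|^{-2}$, that $\theta(Y)=\pi-\arg(\omega-X)$, and that $\theta:=\theta(0)=\pi-\arg F$ does not depend on $j$. At last, put
$$g(\vartheta)=\vartheta-\sin\vartheta\cos\vartheta,\qquad \bar g(y)=\int_0^12(1-\tau)\,g(\theta(\tau y))\,\ud\tau .$$
The function $g$ increases from $0$ to $\pi$ on $[0,\pi]$, and $\pi\gamma((-\infty,-2\cos\vartheta])=g(\vartheta)$.

\begin{propo}\label{ident}
(i) $\sum_js_j+vr^2=1$ and $\sum_jm_j+2av=u$.\\
(ii) For each summand, $m=\E[X|W|^2]/\E|W|^2=\E M(Y)$, and $hm=-\Im\E[XW]$.\\
(iii) With $\Gamma=\E[Y^2\bar g(Y)/D(Y)]\ge0$, one has
$$\pi\mu((-\infty,u])=\sum_j\Gamma_j+vr^2g(\theta).$$
\end{propo}

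\begin{pr}
(i) Since $\omega_j-F=m_j-s_jF$ and $w=2a-r^2F$, (\ref{sub}) reads
$$u-\sum_j m_j-2av=\Big(1-\sum_j s_j-vr^2\Big)F.$$
The left side is real and $F$ is not, so both sides vanish.

(ii) We have $\E[(\omega-X)|W|^2]=\bar w=(1-s)F\,\E|W|^2$. This gives the first formula, and the last one follows because $-\Im W=\eta|W|^2$. Hence
\begin{equation}\label{tilt}
\E[Y/D(Y)]=0,\qquad \E[f^2/D(Y)]=1-s .
\end{equation}
As $M(y)=f^2y/D(y)-y$ and $\E Y=-m$, we get $\E M(Y)=m$.

(iii) The imaginary part of (\ref{log}) gives
$$\pi\mu((-\infty,u])=\theta+\sum_j(\E\theta_j(Y_j)-\theta)+vha.$$
By (i), this equals $\sum_j(\E\theta_j(Y_j)-(1-s_j)\theta)+v(r^2\theta+ha)$, and $r^2\theta+ha=r^2g(\theta)$. Now $\chi(y)=D(y)\theta(y)$ satisfies $\chi(0)=f^2\theta$, $\chi'(0)=2A\theta-\eta$ and $\chi''(y)=2g(\theta(y))$. By Taylor's formula,
\begin{equation}\label{taylor}
\frac{y^2\bar g(y)}{D(y)}=\theta(y)-\frac{f^2\theta+y(2A\theta-\eta)}{D(y)} .
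\end{equation}
So (\ref{tilt}) gives $\Gamma=\E\theta(Y)-(1-s)\theta$.
\end{pr}

\begin{rmq}
Since $\E[XW]=w(\omega-F)$, the number $h(m-2a\sigma^2)$ is minus the imaginary part of $w(R_{\mu_j}(w)-\sigma^2w)$. It thus measures the remainder in the Taylor expansion with two terms of the $R$-transform.
\end{rmq}

\section{Proof of the inequality}
We first describe what a counterexample would imply.

\begin{propo}\label{extr}
If theorem \ref{main} (a) is false, there exist a system with $n\ge1$ and all $\sigma_j>0$, and a point $u\in(-2,2)$ with $h>0$, such that, with $a_0=u/2$ and $d=a_0-a$,
\begin{gather}
\mu((-\infty,u])<\gamma((-\infty,u])-L,\label{E0}\\
a_0^2+h^2=1,\qquad hd\ge 3\pi L/2>0,\label{E1}
\end{gather}
and, for each summand,
\begin{gather}
hm\ge3\pi\beta+2ha\sigma^2,\label{E2}\\
\E\arg(\omega-X)-\arg\omega\ge\pi\beta+ha\sigma^2,\label{E3}\\
m<1.7.\label{E4}
\end{gather}
\end{propo}

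\begin{pr}
For a system and a point $u$, put $J=\mu((u,\infty))-\gamma((u,\infty))-L$. Take a counterexample to (a). After a reflection and a small move of $u$ if necessary, it satisfies $J>0$ at some $u$, with $v=0$. Dilate the $\mu_j$ by $\sqrt{1-v_0}$ and convolve with $\gamma_{v_0}$. For $v_0>0$ small enough, this gives a system with $J>0$.

We maximize $J$ over all $u$ and all systems with $n$ summands and $v\ge v_0$. Along a maximizing sequence, $L\le1$, and $u$ stays bounded by Chebyshev's inequality. Along a subsequence, the $\mu_j$ therefore converge weakly, together with their means and variances. The functional $L$ is lower semicontinuous and the limit $\mu$ has no atom. So the maximum is attained. It is positive, which gives (\ref{E0}), $L>0$ and $v<1$. The summands equal to $\delta_0$ will be discarded at the end.

The derivative in $u$ vanishes, so $h=(1-u^2/4)_+^{1/2}$. Next, dilate the $\mu_j$ by $\sqrt{1-t}$ and replace $v$ by $v+t(1-v)$. By lemma \ref{var}, the right derivative of $\pi J$ at $t=0$ is $3\pi L/2$ if $h=0$, and $3\pi L/2-hd$ if $h>0$. It cannot be positive. Thus $h>0$, $|u|<2$, and (\ref{E1}) holds.

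Now fix $j$ and a centered law $\nu$ with finite third moment. Replace $\mu_j$ by $(1-t)\mu_j+t\nu$, and dilate $\mu_1,\ldots,\mu_n$ by a common factor so as to restore the total variance $1-v$. Lemma \ref{var} gives
\begin{equation}\label{opt}
\int H\,\ud\nu\le\int H\,\ud\mu_j,\qquad H(x)=\arg(\omega-x)-\pi|x|^3-Bx^2,
\end{equation}
where
$$B=\frac{hu-2hav-3\pi L}{2(1-v)}=ha+\frac{hd-3\pi L/2}{1-v}\ge ha_0-\frac{3\pi L}2\ge ha .$$
The choice $\nu=\delta_0$ gives (\ref{E3}). Taking for $\nu$ the dilations of $\mu_j$ and differentiating, we get $hm=3\pi\beta+2B\sigma^2$, hence (\ref{E2}).

It remains to prove (\ref{E4}). We have $L<\mu((u,\infty))-\gamma((u,\infty))$. For $u\le0$ this is at most $1/2$. For $u>0$, Cantelli's inequality gives $\mu((u,\infty))\le1/(1+u^2)$. So the difference is at most $1/2$ if $u\ge1$, and at most $1/2+u/\pi-u^2/2$ if $0<u<1$. Hence $L<0.551$ and $B\ge-1/2-3\pi L/2>-\pi$.

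By (\ref{opt}), a supporting line at $0$ of the concave envelope of $H$ lies above $H$ and touches it on the support of $\mu_j$. Let $x>0$ and $-y<0$ belong to this support. Then $H(x)-H(-y)=H'(-y)(x+y)$. Since $\arg(\omega-\cdot)$ is increasing with values in $(0,\pi)$, this implies
$$\pi>B(x+y)^2+\pi(x^3+3xy^2+2y^3).$$
For $x\ge1.7$, it would follow that
$$1>x^3+3xy^2-(x+y)^2\ge x^2\Big(x-1-\frac1{3x-1}\Big)>1.3.$$
So $X<1.7$, and (\ref{E4}) follows from proposition \ref{ident} (ii).
\end{pr}

We show that such a system does not exist, by distinguishing two cases. The inequality $\sigma^3\le\beta$ is used without mention.

\begin{lem}\label{large}
In proposition \ref{extr}, one cannot have $r\ge1$.
\end{lem}

\begin{pr}
Suppose $r\ge1$. By (\ref{E1}), $a<a_0$ and $|a|\ge|a_0|$, so $a\le0$. Thus $\theta\le\pi/2$ and, for each summand, $A\ge0$ and $f\le1$. Since $f^2=(1-s)\eta/h$, we also have $A^2\le\eta/h-\eta^2\le1/(4h^2)$.

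If $u\le0$, let $\vartheta_0\in(0,\pi/2]$ be defined by $u=-2\cos\vartheta_0$. If $u>0$, let $\vartheta_0=\pi/2$. Put
$$c_1=\sin\vartheta_0,\qquad c_*=\vartheta_0+\sin\vartheta_0\cos\vartheta_0,\qquad c_2=\pi\gamma((-\infty,u])-c_1u.$$
For $u\le0$, $c_1=h$ and $c_2=c_*$. For $u>0$, $c_1=1$ and $0<c_2\le\pi/2-u^3/24$. In both cases $c_2\le\min(\pi/2,2c_1)$ by (\ref{cc}). One of the two hypotheses of lemma \ref{point} (ii) holds:
\begin{itemize}
\item[.] if $u\le0$, then $2Ac_2\le\min(4h,2)\le11/6+h/3$;
\item[.] if $0<u\le4/3$, then $2Ac_2\le\pi/(2h)<13/6$;
\item[.] if $u>4/3$, then $c_1=1$ and $c_2<1.473$.
\end{itemize}
We claim that each summand satisfies
\begin{equation}\label{claim}
\Gamma\ge c_1m+c_2\sigma^2-\pi\beta .
\end{equation}
By proposition \ref{ident} and lemma \ref{point} (i), (ii),
\begin{equation}\label{exp}
\Gamma-c_1m\ge c_2(\sigma^2+m^2)-\tfrac{11}6\,\E Y_+^3-\tfrac32\,\E Y_-^3 .
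\end{equation}
Put $k=|m|/\sigma$. For $\delta\ge0$ and $x\in\R$, one has $(x+\delta)_+^3\le x_+^3+3\delta x^2+3\delta^2x+\delta^3$. So
\begin{equation}\label{shift}
\E(\pm X+|m|)_+^3\le\E X_\pm^3+(3k+k^3)\sigma^3 .
\end{equation}

a) Suppose $m\le0$. If $c_1|m|\ge c_2\sigma^2-\pi\sigma^3$, then (\ref{claim}) follows from $\Gamma\ge0$. Otherwise $\sigma<c_2/\pi$ and $k\le c_2^2/(4\pi c_1)\le1/4$. Then $c_2m^2\ge\pi k^2\sigma^3$ and $Y_-\le X_-$. Thus (\ref{claim}) follows from (\ref{exp}), (\ref{shift}) and
$$\tfrac{11}6(3k+k^3)-\pi k^2<1.21<\pi-\tfrac{11}6 .$$

b) Suppose $m>0$ and $k\le0.28$. Then $Y_+\le X_+$, and (\ref{claim}) follows in the same way from $\frac32(3k+k^3)<1.3<\pi-\frac{11}6$.

c) Suppose $m>0$ and $k>0.28$. Since $m\le\E M(Y)_+$, the Cauchy--Schwarz inequality and lemma \ref{point} (iii) give $m^2\le(\sigma^2+m^2)\Gamma/2.43$. That is,
$$\Gamma\ge 2.43\,k^2/(1+k^2).$$
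The right side of (\ref{claim}) is at most $k\sigma+\frac\pi2\sigma^2-\pi\sigma^3$. The maximum of this expression over $\sigma\ge0$ is a convex function of $k$, less than $0.163$ at $k=0.28$ and less than $1.11$ at $k=2$. So for $0.28\le k\le2$ it is at most $0.63k\le\Gamma$. For $k>2$, (\ref{E4}) bounds the expression by $1.7+0.06$, whereas $\Gamma>1.94$.

This proves (\ref{claim}). Moreover, (\ref{gmin}) and $r\ge1$ give $r^2g(\theta)\ge2c_1a+c_2$. Summing and using proposition \ref{ident}, we obtain
$$\pi\mu((-\infty,u])\ge c_1u+c_2-\pi L=\pi\gamma((-\infty,u])-\pi L,$$
which contradicts (\ref{E0}).
\end{pr}

\begin{lem}\label{small}
In proposition \ref{extr}, one cannot have $r<1$.
\end{lem}

\begin{pr}
Suppose $r<1$. By (\ref{E1}), $a_0>0$ and $|a|<a_0$.

\medskip\noindent$1^\circ$) {\it Case $a<0$, $n\ge2$.} By proposition \ref{ident} (i), some summand has $s\le1/2$. For this one, $f\ge1/2$ and $A/f^2=|a|/(1-s)\ge|a|$. For $y=-t<0$, we have $D(y)=f^2+t(t-2A)$, so
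$$M(y)\le t^2(t-2A)/f^2\le2ay^2+4|y|^3,\qquad M(y)\le y^2/(2f)\le y^2 .$$
For $y>0$, we have $M(y)\le-2|a|y^2/(1+2|a|y)$, so the two bounds $2ay^2+4|y|^3$ and $y^2$ still hold. Put $b=\beta^{1/3}$. By proposition \ref{ident} (ii) and Minkowski's inequality,
\begin{equation}\label{two}
m\le2a\sigma^2+4(b+|m|)^3,\qquad m\le b^2+m^2 .
\end{equation}
As $h\le1$, (\ref{E2}) gives $m\ge2a\sigma^2+3\pi b^3$. Hence $3\pi b^3\le4(b+|m|)^3$, and $|m|\ge0.33\,b$.

If $m\le0$, then $|m|\le2b^2-3\pi b^3\le b/(3\pi)$, a contradiction. Suppose $m>0$. We have $m-sF=\omega-F=\E[X(W/w-1)]$, $\Re F<0$, and $\E|W/w-1|^2=s/(1-s)\le1$. So $m\le\sigma\le b$. Also, $2h|a|\le1$ and (\ref{E2}) give
\begin{equation}\label{three}
3\pi b^3\le m+b^2 .
\end{equation}
Thus $m\le b<0.39$. The second inequality of (\ref{two}) gives $m\le1.64\,b^2$, and (\ref{three}) then gives $b<0.281$ and $m<0.13$. Repeating this step, we get $m\le1.15\,b^2$ and $b<0.23$. So $m<0.27\,b$, a contradiction.

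\medskip
In the other cases we shall contradict (\ref{E3}), for a summand with $\alpha\ge0$. Write $1/\omega=k_0-ip_0$, and let $\rho$ be the Taylor remainder of lemma \ref{rem}. Since $\E X=0$, (\ref{E3}) reads
\begin{equation}\label{T}
\pi\beta\le\E\rho(X/\omega)+(k_0p_0-ha)\sigma^2 .
\end{equation}
We also use the expansion of the Cauchy transform
$$e:=w-1/\omega=\omega^{-2}\,\E[X^2W],\qquad \Re e=a-k_0,\quad\Im e=p_0-h .$$

\medskip\noindent$2^\circ$) {\it Case $a<0$, $n=1$.} By (\ref{sub}), $\omega=u-vw$, so $\alpha\ge2a_0$ and $\eta=vh$. By (\ref{E1}), $\sigma^3\le4ha_0/(3\pi)\le2/(3\pi)$. Hence $\sigma<0.597$ and $v=1-\sigma^2>0.644$.

Jensen's inequality gives $h\ge\eta/(|\omega|^2+\sigma^2)$, so $p_0-h\le p_0\sigma^2/|\omega|^2$. Moreover $|e|\le\sigma^2/(\eta|\omega|^2)$ and $0\le k_0p_0\le1/(2|\omega|^2)$. Since $k_0p_0-ha=k_0(p_0-h)-h\Re e$, (\ref{T}) implies
$$\pi\le\frac{\E\rho(X/\omega)}\beta+\frac{0.597}{|\omega|^2}\Big(\frac1{2|\omega|^2}+\frac1{0.644}\Big).$$
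If $a_0\ge0.6$, then $|\omega|\ge1.2$, and lemma \ref{rem} bounds the right side by $1.82+0.79<\pi$. If $a_0<0.6$, then $\eta>0.515$ and
$$|\omega|^2\ge4a_0^2+(1-2\sigma^2)(1-a_0^2)\ge1+3a_0^2-1.13\,a_0^{2/3}>0.73 .$$
Lemma \ref{rem} then bounds the right side by $0.89+1.84<\pi$.

\medskip\noindent$3^\circ$) {\it Case $a\ge0$.} By (\ref{E2}), all summands have $m\ge0$, hence $\alpha\ge0$. By (\ref{E1}),
$$L\le2ha_0/(3\pi)\le1/(3\pi),\qquad \sigma<0.474 .$$
Put $q=(a-ip_0)/\omega^2$, so that $k_0p_0-ha=\Im((a-ip_0)e)=\E[X^2\Im(qW)]$. The variable $W$ lies on the circle with center $-i/(2\eta)$ and radius $1/(2\eta)$. Hence, with $\vartheta=\arg\omega$,
$$\Im(qW)\le\frac{|q|-\Re q}{2\eta}\le\frac{a(1-\cos2\vartheta)+p_0(1+\sin2\vartheta)}{2\eta|\omega|^2}\le\frac{1+a\eta}{|\omega|^4}.$$
Thus every summand satisfies
\begin{equation}\label{T2}
\pi\beta\le\E\rho(X/\omega)+\frac{(1+a\eta)\sigma^4}{|\omega|^4},\qquad a\eta\le h\Re F\le\frac12 .
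\end{equation}
In particular, the last term of the first inequality is at most $0.711\beta/|\omega|^4$.

By (\ref{sub}), the average of the $\omega_j$ is $(1-1/n)F+(u-vw)/n$. Multiply it by $a_0-ih$, which has modulus $1$, and take the real part. We find that some summand satisfies
\begin{equation}\label{sel}
|\omega|\ge a_0\alpha+h\eta\ge\Lambda:=1+\Big(1-\frac1n\Big)d\,\Re F+\frac{va_0d+(1-v)(2a_0^2-1)}n .
\end{equation}

a) Suppose $a_0\le3/4$, and take the summand of (\ref{sel}). Put $\kappa=(1-2a_0^2)_+$. We have $(1-v)/n\le L^{2/3}$, so
$$\Lambda\ge1-\kappa L^{2/3}\ge1-0.2242\,\kappa(1-\kappa^2)^{1/3}>0.87 .$$
If $\eta\ge1/4$, then (\ref{T2}) and lemma \ref{rem} give $\pi\le1.77+1.25$, which is false.

Suppose $\eta<1/4$. The quantity $1.07a_0+h/4$ increases with $a_0\in[0,3/4]$. At $a_0=0.6$, $2^{-1/2}$ and $3/4$, it is less than $0.85$, $0.934$ and $0.97$ respectively. On the three intervals ending at these points, $\Lambda$ is at least $0.87$, $0.937$ and $1$. So $\Lambda\ge1.07a_0+h/4$, and (\ref{sel}) gives $|\omega|\ge\alpha\ge1.07$. Then (\ref{T2}) and lemma \ref{rem} give $\pi\le2.57+0.55$, which is false.

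b) Suppose $a_0>3/4$, and $n=1$ or $\Re F\ge1/4$. Take again the summand of (\ref{sel}). Since $d\ge4L$ and $2a_0^2-1>1/8>L$, we have $|\omega|\ge1+L$. Let $\beta'$ and $\beta''$ be the contributions of $\{|X|\le3/4\}$ and $\{|X|>3/4\}$ to $\beta$. Splitting $\sigma^2$ in the same way, we get
$$\sigma^4\le2\beta'\,\E|X|+2(4\beta''/3)^2\le0.948\,\beta'+\tfrac{32}9L\beta'' .$$
So (\ref{T2}) and lemma \ref{rem} give
$$\pi(\beta'+\beta'')\le\Big(\frac43+1.43\Big)\beta'+\Big(\frac\pi{(1+L)^3}+\frac{16}3L\Big)\beta'' .$$
This is impossible, because $\pi-\pi(1+L)^{-3}\ge\pi(3L-6L^2)>7L$.

c) Suppose $a_0>3/4$, $n\ge2$ and $\Re F<1/4$. Then $h^2<7/16$ and $a<r^2/4$, so $r^2<7/15$ and $(\Im F)^2>15/7-1/16>2.08$. Take a summand with $s\le1/2$. It satisfies $|\omega|^2\ge\eta^2>0.52$ and $a\eta<0.166$. So (\ref{T2}) and lemma \ref{rem} give $\pi\le0.89+2.05$, which is false.
\end{pr}

\noindent{\bf Proof of theorem \ref{main} (a).} Lemmas \ref{large} and \ref{small} show that the system of proposition \ref{extr} does not exist.\ \ \ $\square$

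\section{Semicircular approximation of $\boxplus$-infinitely divisible distributions}
The centered $\boxplus$-infinitely divisible distributions of variance $1$ are the measures $\nu_\tau$ defined by
$$R_{\nu_\tau}(w)=\int\frac{w}{1-tw}\,\ud\tau(t),$$
where $\tau$ is a probability measure on $\R$ (\cite{maassen}). The map $\tau\mapsto\nu_\tau$ is weakly continuous (\cite{BV}).

\begin{lem}\label{approx}
If $\tau$ has finite support, there exist centered laws $\lambda_n$ of variance $1/n$ such that $\lambda_n^{\boxplus n}$ tends weakly to $\nu_\tau$ and $n\int|x|^3\ud\lambda_n$ tends to $\int|t|\,\ud\tau$.
\end{lem}

\begin{pr}
For large $n$, put the mass $\tau(\{t\})/(nt^2)$ at each atom $t\neq0$ of $\tau$, and share the remaining mass equally between $\pm\sqrt{\tau(\{0\})/n}$. Center this law and dilate it to the variance $1/n$. The translation is $O(1/n)$ and the dilation factor tends to $1$. The resulting law $\lambda_n$ satisfies the assertion on absolute moments, and $n\int x^k\ud\lambda_n\to\int t^{k-2}\ud\tau$ for $k\ge2$. By the moment-cumulant formula, the free cumulants of $\lambda_n^{\boxplus n}$ have the same limits. These limits are the Taylor coefficients of $R_{\nu_\tau}$. So the moments of $\lambda_n^{\boxplus n}$ tend to those of the compactly supported law $\nu_\tau$.
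\end{pr}

\begin{propo}\label{ID}
$1^\circ$) For every probability measure $\tau$, $\Delta(\nu_\tau)\le\int|t|\,\ud\tau(t)$.\\
$2^\circ$) Let $x>1$ and $\tau=(1-px^2)\delta_0+px^2\delta_x$. For $p>0$ small enough,
$$\Delta(\nu_\tau)\ge p=x^{-3}\int|t|\,\ud\tau(t).$$
\end{propo}

\begin{pr}
$1^\circ$) For $\tau$ with finite support, this follows from lemma \ref{approx}, theorem \ref{main} (a) and the semicontinuity of $\Delta$. In general, if $\int|t|\,\ud\tau<\infty$, we approximate $\tau$ weakly by measures with finite support whose first absolute moments converge to that of $\tau$.

$2^\circ$) Put $K(w)=1/w+R_{\nu_\tau}(w)=F+\int\frac{\ud\tau(t)}{F-t}$, where $F=1/w$. By analytic continuation, $w=G_{\nu_\tau}(z)$ solves $K(w)=z$ for all $z\in\C^+$. It is the only solution with $\Im w<0$. Indeed, any such solution satisfies $\int|F-t|^{-2}\ud\tau<1$, whereas two distinct ones would satisfy $\int(F_1-t)^{-1}(F_2-t)^{-1}\ud\tau=1$.

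Fix $w_1\in(1/x,1)$. For $p$ small enough, $u:=K(w_1)>2$ and $K'(w_1)<0$, as is the case for $p=0$. The local inverse of $K$ near $u$ sends $\C^+$ into the lower half-plane. So $G_{\nu_\tau}(z)\to w_1$ as $z\to u$. As for (\ref{log}), differentiation shows that
$$\int\log(z-t)\,\ud\nu_\tau(t)=zw-1+\log F-\frac{(1-px^2)w^2}2+pxw+p\log(1-xw).$$
Here $1-xw\in\C^+$ tends to the negative number $1-xw_1$. So the imaginary part of the right side tends to $\pi p$. Hence $\nu_\tau([u,\infty))\ge p$, while $\gamma([u,\infty))=0$.
\end{pr}

\noindent{\bf Proof of theorem \ref{main} (b).} Choose $x>1$ with $x^{-3}>C$, and then $p$ as in proposition \ref{ID}, with $px^3<\varepsilon$. For the laws of lemma \ref{approx}, $L$ tends to $px^3$ and $\liminf\Delta(\lambda_n^{\boxplus n})\ge p$.\ \ \ $\square$

\section*{Appendix: a differentiation formula and some inequalities}
\begin{lemA}\label{var}
(i) For a system, $h=-\Im G_\mu$ extends continuously to $\R$, and $\mu$ has density $h/\pi$. Near a point $u$ with $h(u)>0$, $w$ and the $\omega_j$ extend continuously to $\R$, with $\Im\omega_j\ge vh$.\\
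(ii) For small $t\ge0$, consider systems $(\mu_{1,t},\ldots,\mu_{n,t},v(t))$, where $\mu_{j,t}$ is the dilation of $(1-t)\mu_j+t\nu_j$ by $\lambda(t)$. Suppose that $\lambda$ and $v$ are $C^1$, with $\lambda(0)=1$ and $v(0)=v$. Let $\mu_t$ be the corresponding convolution. If $h(u)>0$, the right derivative of $\pi\mu_t((u,\infty))$ at $t=0$ is
$$ha\,v'(0)+(hu-2hav)\lambda'(0)+\sum_j\int\arg(\omega_j-x)\,\ud(\nu_j-\mu_j)(x).$$
If $h(u)=0$ and $\nu_j=\mu_j$ for all $j$, this derivative is $0$.
\end{lemA}

\begin{pr}
(i) This is essentially in \cite{biane97}. We recall the argument, because we need its uniformity. Let $\tilde G$ and $\tilde\omega_j$ be the Cauchy transform and the subordination functions of $\tilde\mu=\mu_1\boxplus\cdots\boxplus\mu_n$. With $\zeta=z-vw$, one has $w=\tilde G(\zeta)$ and $\omega_j=\tilde\omega_j(\zeta)$. Since $\Im\zeta\ge vh$, we get $\int|\zeta-x|^{-2}\ud\tilde\mu\le1/v$. Hence $|w|^2\le1/v$, $|\tilde G'(\zeta)|\le1/v$, and
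$$\Re(1+v\tilde G'(\zeta))\ge2v\int\Big(\Im\frac1{\zeta-x}\Big)^2\ud\tilde\mu(x)\ge2vh^2.$$
Therefore $|G_\mu'|=|\tilde G'/(1+v\tilde G')|\le1/(2v^2h^2)$. So $h^3$ is Lipschitz on $\C^+$, and $w$ is Lipschitz where $h$ is bounded below. This proves (i).

(ii) On $\C^+$, the functions $w$ and $\tilde\omega_j$ depend continuously on $t$, by Montel's theorem and their uniqueness near infinity. The above bounds are uniform in $t$. So $h$ is jointly continuous in $(t,z)$ up to the real axis. If $h(u)>0$, the same holds for $w$ and the $\omega_j$ near $(0,u)$.

By (\ref{sub}), the right side of (\ref{log}) equals
$$zw-1-\log w-\frac{vw^2}2+\sum_j\Big(\int\log(\omega_j-x)\,\ud\mu_j(x)+\log w-\omega_jw+1\Big),$$
and (\ref{sub}) says that this expression is stationary in $w$ and in the $\omega_j$. For large $\Im z$, these are $C^1$ in $t$, by the implicit function theorem. So only the explicit dependence on $t$ contributes, and the derivative in $t$ of $\int\log(z-x)\ud\mu_t(x)$ is
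$$-\frac{v'w^2}2-\frac{\lambda'}{\lambda}(zw-1-vw^2)+\sum_j\int\log(\omega_j-\lambda x)\,\ud(\nu_j-\mu_j)(x).$$
The integrated form of this identity extends to all $z\in\C^+$ by analyticity. We take imaginary parts and let $z\to u$. When $h(u)>0$, joint continuity gives the formula. When $\nu_j=\mu_j$ for all $j$, the imaginary part is $O(h+\Im z)$, which gives the last assertion.
\end{pr}

In the next lemma, $A\ge0$ and $\eta>0$ are any numbers with $f=\sqrt{A^2+\eta^2}\le1$, and $D$, $M$, $\theta(\cdot)$, $\bar g$ are defined as in section 1. Let $\vartheta_0\in(0,\pi/2]$, $c_1=\sin\vartheta_0$ and $c_*=\vartheta_0+\sin\vartheta_0\cos\vartheta_0$. The ratio $c_*/c_1$ decreases with $\vartheta_0$, so
\begin{equation}\label{cc}
\tfrac\pi2c_1\le c_*\le\min(2c_1,\tfrac\pi2).
\end{equation}
The function $g(\vartheta)+2c_1\cos\vartheta$ has derivative $2\sin\vartheta(\sin\vartheta-c_1)$, so its minimum on $[0,\pi/2]$ is $c_*$. Hence
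\begin{equation}\label{gmin}
g(\vartheta)+2c_1q\cos\vartheta\ge c_*\min(q,1)\qquad(0\le\vartheta\le\pi/2,\ q\ge0).
\end{equation}

\begin{lemA}\label{point}
Put $P(y)=\bar g(y)+c_1(2A+y)$.\\
(i) For $y<0$, $P(y)\ge(c_*-\frac32|y|)D(y)$.\\
(ii) Let $0<c_2\le c_*$. Suppose either that $2Ac_2\le\frac{11}6+\frac{c_1}3$, or that $c_1=1$ and $c_2\le1.473$. Then for $y>0$, $P(y)\ge(c_2-\frac{11}6y)D(y)$.\\
(iii) For $y\ne0$, $y^2\bar g(y)/D(y)\ge2.43\,(M(y)_+/y)^2$.
\end{lemA}

\begin{pr}
(i) Write $y=-t$ and $\ell=t-2A$. Then $D=f^2+t\ell$ and $P=\bar g-c_1\ell$. The function $t'\mapsto g(\theta(-t'))$ is increasing and equals $\pi/2$ at $t'=A$.

Suppose first $\ell\le0$. Then $P\ge0$ and $D\le f^2$, and we may assume $c_*>\frac32t$. If $t\le1.2f$, we use $P\ge g(\theta)+2c_1A-c_1t\ge c_*f-c_1t$, which gives
$$P-(c_*-\tfrac32t)D\ge c_*f(1-f)-t(c_1-\tfrac32f^2).$$
This is nonnegative if $c_1\le\frac32f^2$. Otherwise, by (\ref{cc}), it is at least
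$$c_1f\big(\tfrac\pi2(1-f)-1.2+1.8f^2\big)>0.$$
If $t>1.2f$, put $\varepsilon=|\ell|/t$. Then $P\ge\bar g\ge\frac\pi2(1-A/t)^2=\frac\pi8(1-\varepsilon)^2$ and $D\le t^2(0.7-\varepsilon)$. Moreover $(c_*-\frac32t)t^2\le0.256$. We conclude by the inequality $\frac\pi8(1-\varepsilon)^2\ge0.256(0.7-\varepsilon)$, valid for all real $\varepsilon$.

Suppose now $\ell>0$. It suffices to treat $c_1=1$, $c_*=\pi/2$. The values of $g(\theta(-t'))$ at $t'$ and at $2A-t'$ have sum $\pi$. Pairing these points in the integral which defines $\bar g$, we get $\bar g\ge\pi/2-\delta$, where
$$\delta=\Big(\frac\pi2-g(\theta)\Big)\frac{2A^2}{t^2}\le\min\Big(\frac{\pi A}{2t},\frac Af\Big).$$
We used $2A\le t$, and $\pi/2-g(\theta)\le2\cos\theta$, which follows from (\ref{gmin}). Put $Q=\pi/2-\frac32t$.

If $Q\le0$, then $P-QD\ge\pi/2-\pi A/(2t)-\ell-Qt\ell$. This is affine in $A\in[0,t/2]$. It equals $\pi/4$ at $A=t/2$. At $A=0$, it equals $\pi/2-t-Qt^2\ge t/2$, since $t\ge1$.

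If $Q>0$, then $Qt\le\pi^2/24<1/2$, so
$$P-QD\ge Q(1-f^2)+3A-\delta .$$
This is nonnegative if $f\ge1/3$. If $f<1/3$, it is at least $\frac89Q+3A-\pi A/(2t)$, which is affine in $A$ and positive at $A=0$ and $A=t/2$.

(ii) Put $C=11/6$. We may assume $c_2>Cy$. The function $y\mapsto g(\theta(y))$ has derivative $-2\eta^3/D^2$, so it is convex for $y\ge0$. By Jensen's inequality, $\bar g(y)\ge g(\theta(y/3))$. With $q=D(y/3)^{1/2}$, we have $A+y/3=q\cos\theta(y/3)$, so (\ref{gmin}) gives
$$P(y)\ge c_*\min(q,1)+c_1y/3 .$$
Suppose $q\le1$. Since $D(y)\le(q+2y/3)^2$, it suffices to show that
$$c_*q+c_1y/3-(c_2-Cy)(q+2y/3)^2\ge0.$$
The left side is concave in $q$. At $q=0$, it is at least $y(c_1/3-c_2^2/(9C))>0$, since $c_2^2\le\pi c_1$. At $q=1$, it is at least
$$y(C+c_1/3-4c_2/3)+y^2(4C/3-4c_2/9).$$
This is nonnegative, because $4c_2/3-c_1/3\le7c_2/6\le7\pi/12<C$.

Suppose $q>1$. Under the first hypothesis, put $A_0=\max(A,1/2)$. Then $2A_0c_2\le C+c_1/3$ and $c_2\le2A_0C$, so
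$$(c_2-Cy)D(y)\le(c_2-Cy)(1+2A_0y+y^2)\le c_2+c_1y/3.$$
Under the second hypothesis,
$$(c_2-Cy)D(y)\le(1.473-Cy)(1+y)^2\le1.473+1.113y-2.19y^2\le\pi/2+y/3.$$

(iii) We may assume $M(y)>0$, that is, $y=-t$ with $t>2A$. Then $\xi:=M(y)/t=1-f^2/D$ lies in $(0,1)$. Put $\vartheta=\pi-\theta(y)\in(0,\pi/2)$. We have $\sin\vartheta=\eta/\sqrt D\le\sqrt{1-\xi}$ and $t\eta/D=\sin\vartheta\cos\vartheta+(1-\xi)\sin\theta\cos\theta$. Dropping the nonnegative term $2At\theta/D$ in (\ref{taylor}), we obtain
\begin{align*}
\frac{y^2\bar g(y)}{D(y)}&\ge\pi-(\vartheta+\sin\vartheta\cos\vartheta)-(1-\xi)(\theta+\sin\theta\cos\theta)\\
&\ge\frac\pi2\xi+g\Big(\frac\pi2-\vartheta\Big)\ge\frac\pi2\xi+\int_0^{\sqrt\xi}\frac{2x^2\,\ud x}{\sqrt{1-x^2}}\\
&\ge\frac\pi2\xi+\frac23\xi^{3/2}+\frac15\xi^{5/2}\ge2.43\,\xi^2 .
\end{align*}
\end{pr}

\begin{lemA}\label{rem}
Put $\rho(\zeta)=\Im(\log(1-\zeta)+\zeta+\zeta^2/2)$. Let $\omega=\alpha+i\eta$ with $\alpha\ge0$ and $\eta>0$, and let $x\in\R$. Then
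$$\rho(x/\omega)\le|x|^3\min\Big(\frac\pi{|\omega|^3},\frac1{3\eta|\omega|^2}\Big).$$
Moreover, $\rho(\zeta)\le\frac43|\zeta|^3$ for $|\zeta|\le3/4$.
\end{lemA}

\begin{pr}
We have $|\rho(\zeta)|\le|\zeta|^3\int_0^1t^2|1-t\zeta|^{-1}\ud t$. This gives the last assertion. For $\zeta=x/\omega$, it also gives the second bound of the minimum, since $|1-t\zeta|\ge\eta/|\omega|$. It gives the first bound when $x\le0$, since then $|1-t\zeta|\ge1$, and when $|\zeta|\le0.8$. In the remaining case, $\Im\zeta<0$ and $\Re\zeta\ge0$, so $\rho(\zeta)\le\arg(1-\zeta)$. This is at most $\pi/2\le\pi|\zeta|^3$ if $0.8\le|\zeta|\le1$, and at most $\pi\le\pi|\zeta|^3$ if $|\zeta|\ge1$.
\end{pr}

\end{document}
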